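\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\lra{\longrightarrow}
\def\lla{\longleftarrow}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\vde{\vdash_{\R}}
\def\imp{\Rightarrow}
\def\red{\mathrel{\triangleright}}
\def\fst{\mathit{fst}}
\def\snd{\mathit{snd}}
\newcommand{\ir}[3]{\dfrac{#1}{#2}\;{\scriptstyle #3}}

\begin{document}

\title{From Axioms to Polarized Rewrite Rules:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dowek has shown that every consistent quantifier free theory has a
presentation in {\em Polarized deduction modulo} for which the two rewriting
relations commute and cuts can be eliminated. We give a shorter proof. The
rewrite rules are read directly off the axioms, and cut elimination is reduced
to that of pure logic, in classical and intuitionistic sequent calculus and,
with strong normalization, in natural deduction.
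\end{abstract}

An axiom $P \imp A$, with $P$ atomic, can be viewed as a permission to rewrite
the hypothesis $P$ to $A$, and an axiom $A \imp P$ as a permission to rewrite
the goal $P$ to $A$. These are the {\em negative} and the {\em positive} rules
of Polarized deduction modulo. Such rules may destroy cut elimination. The
standard example is Crabb\'e's rule $P \lra Q \wedge \neg P$, taken with both
signs. Yet the main theorem of Dowek's paper \cite{Dowek} says that every
consistent quantifier free theory has some presentation by rules for which
cuts can be eliminated.

The proof in \cite{Dowek} puts the axioms in clausal form, after Negri and von
Plato \cite{NegriPlato}, and uses a model to group the clauses into rules, in
such a way that no atom gets rules of both signs. Normalization is then
obtained by extending the reducibility candidates and pre-models of
\cite{DowekWerner} to polarized rules. Two further steps, for which the reader
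is referred to the techniques of \cite{DowekWerner}, lead to the sequent
calculi: ultra-reductions for the intuitionistic one, then a double negation
translation for the classical one. Later, Burel \cite{Burel11,Burel14} treated
finite first-order theories, through clausal forms and the completeness of
resolution strategies. His results cover quantifiers, but they concern the
admissibility of cut in classical logic, and not the termination of proof
reduction.

We keep from \cite{Dowek} the idea of letting a model choose the sign of each
atom, and replace the rest. The rules are the following: for each axiom $A$
and each atom $P$ of $A$,
$$P \lra_- A \mbox{~~if $P$ is false in the model,} \qquad
  P \lra_+ \neg A \mbox{~~if $P$ is true in the model.}$$
To eliminate cuts, we translate a proof to pure logic, eliminate the cuts
there, and translate back. The only possible obstacle to the last step is an
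atom that is rewritten with both signs, and there is none. So we need no
clausal form, pre-model, ultra-reduction or double negation translation, and
we use no earlier result on deduction modulo.

Each ingredient has a precedent. The rules are modeled on L\"owenheim's
formula, which builds the general solution of a Boolean equation from a
particular one (see \cite{MartinNipkow}). The translation of natural deduction
is the interpretation of subtyping by coercions \cite{BCGS}. The reduction of
cut admissibility modulo to atomic cuts appears in the work of Burel and
Kirchner \cite{BurelKirchner}, and removing an atomic cut by plugging one
proof into the other is a known technique (see, for instance,
\cite{Brunnler}).

\section{Polarized rewriting and deduction}

Propositions are built from an arbitrary set of atoms with $\bot$, $\imp$,
$\wedge$ and $\vee$. We do not count $\bot$ as an atom, and we write $\neg A$
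for $A \imp \bot$. As in \cite{Dowek}, a quantifier free theory is a set of
such propositions. It may be infinite.

\begin{definition}[Polarized rewriting]
A {\em polarized rewrite system} $\R$ consists of {\em negative} and
{\em positive} rules $P \lra A$, with $P$ an atom. Call an occurrence
{\em even} or {\em odd} according to the number of implications that contain
it in their left component. We write $A \lra_- B$ if $B$ is obtained from $A$
in zero or more steps, each applying a negative rule at an even occurrence or
a positive rule at an odd one. Exchanging the two kinds of rules defines
$\lra_+$. We write $A \leq B$ if $A \lra_- C \lla_+ B$ for some $C$.

The relations $\lra_-$ and $\lra_+$ {\em commute} if $B \lla_- A \lra_+ C$
implies $B \lra_+ D \lla_- C$ for some $D$. The system is {\em disjoint} if no
atom is the left hand side of both a negative and a positive rule.
\end{definition}

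Notice that $A \leq B$ holds whenever $A \lra_- B$ or $B \lra_+ A$.

Figures \ref{nd} and \ref{seq} recall the two calculi of \cite{Dowek}. Natural
deduction is intuitionistic. The first premise of an elimination is its
{\em major} premise. The sequent calculus, whose contexts are finite
multisets, is classical. Its intuitionistic version allows at most one
proposition on the right, with the usual adjustments: $\Delta$ is dropped from
the first premise of $\imp$-left and from the second premise of cut, and the
premise of $\vee$-right keeps only one of $A$ and $B$.

\begin{figure}[t]
\small
$$\begin{array}{c}
\ir{}{\Gamma \vde \alpha : B}{(\alpha : A) \in \Gamma,~A \leq B}
\qquad
\ir{\Gamma \vde \pi : C}{\Gamma \vde \delta_\bot(\pi) : A}{C \lra_- \bot}
\\[3ex]
\ir{\Gamma, \alpha : A \vde \pi : B}{\Gamma \vde \lambda\alpha\,\pi : C}
   {C \lra_+ A \imp B}
\qquad
\ir{\Gamma \vde \pi_1 : C \quad \Gamma \vde \pi_2 : A}
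   {\Gamma \vde (\pi_1\,\pi_2) : B}{C \lra_- A \imp B}
\\[3ex]
\ir{\Gamma \vde \pi_1 : A \quad \Gamma \vde \pi_2 : B}
   {\Gamma \vde \langle \pi_1,\pi_2 \rangle : C}{C \lra_+ A \wedge B}
\\[3ex]
\ir{\Gamma \vde \pi : C}{\Gamma \vde \fst(\pi) : A}{C \lra_- A \wedge B}
\qquad
\ir{\Gamma \vde \pi : C}{\Gamma \vde \snd(\pi) : B}{C \lra_- A \wedge B}
\\[3ex]
\ir{\Gamma \vde \pi : A}{\Gamma \vde i(\pi) : C}{C \lra_+ A \vee B}
\qquad
\ir{\Gamma \vde \pi : B}{\Gamma \vde j(\pi) : C}{C \lra_+ A \vee B}
\\[3ex]
\ir{\Gamma \vde \pi_1 : D \quad \Gamma, \alpha : A \vde \pi_2 : C \quad
    \Gamma, \beta : B \vde \pi_3 : C}
   {\Gamma \vde \delta(\pi_1,\alpha\,\pi_2,\beta\,\pi_3) : C}
   {D \lra_- A \vee B}
\end{array}$$
\caption{Natural deduction modulo $\R$, with proof-terms}
\label{nd}
\end{figure}

\begin{figure}[t]
\small
$$\begin{array}{c@{\quad}c}
\ir{}{A \vde B}{A \leq B}
&
\ir{\Gamma, A \vde \Delta \quad \Gamma \vde B, \Delta}{\Gamma \vde \Delta}
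   {A \lla_- C \lra_+ B}
\\[3ex]
\ir{\Gamma, B_1, B_2 \vde \Delta}{\Gamma, A \vde \Delta}
   {A \lra_- B_1,~A \lra_- B_2}
&
\ir{\Gamma \vde B_1, B_2, \Delta}{\Gamma \vde A, \Delta}
   {A \lra_+ B_1,~A \lra_+ B_2}
\\[3ex]
\ir{\Gamma \vde \Delta}{\Gamma, A \vde \Delta}{}
\qquad
\ir{\Gamma \vde \Delta}{\Gamma \vde A, \Delta}{}
&
\ir{}{\Gamma, C \vde \Delta}{C \lra_- \bot}
\\[3ex]
\ir{\Gamma \vde A, \Delta \quad \Gamma, B \vde \Delta}{\Gamma, C \vde \Delta}
   {C \lra_- A \imp B}
&
\ir{\Gamma, A \vde B, \Delta}{\Gamma \vde C, \Delta}{C \lra_+ A \imp B}
\\[3ex]
\ir{\Gamma, A, B \vde \Delta}{\Gamma, C \vde \Delta}{C \lra_- A \wedge B}
&
\ir{\Gamma \vde A, \Delta \quad \Gamma \vde B, \Delta}{\Gamma \vde C, \Delta}
   {C \lra_+ A \wedge B}
\\[3ex]
\ir{\Gamma, A \vde \Delta \quad \Gamma, B \vde \Delta}{\Gamma, C \vde \Delta}
   {C \lra_- A \vee B}
&
\ir{\Gamma \vde A, B, \Delta}{\Gamma \vde C, \Delta}{C \lra_+ A \vee B}
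\end{array}$$
\caption{Sequent calculus modulo $\R$: axiom, cut, contractions, weakenings
and logical rules}
\label{seq}
\end{figure}

In natural deduction, a {\em cut} is an elimination whose major premise is
obtained by an introduction. Proof-terms are reduced, at any position, by the
five rules
$$\begin{array}{c}
((\lambda\alpha\,\pi_1)\,\pi_2) \red [\pi_2/\alpha]\pi_1 \qquad
\fst(\langle \pi_1,\pi_2 \rangle) \red \pi_1 \qquad
\snd(\langle \pi_1,\pi_2 \rangle) \red \pi_2 \\[1ex]
\delta(i(\pi_1),\alpha\,\pi_2,\beta\,\pi_3) \red [\pi_1/\alpha]\pi_2 \qquad
\delta(j(\pi_1),\alpha\,\pi_2,\beta\,\pi_3) \red [\pi_1/\beta]\pi_3
\end{array}$$

When $\R$ is empty, the calculi are the ordinary ones. We then call proofs
{\em pure} and write $\vdash$. A pure proof is also a proof modulo any system.
Besides the completeness of classical propositional logic, we use two textbook
theorems about pure proofs (see also \cite{TS}).
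\begin{itemize}
\item {\em Gentzen's theorem} \cite{Gentzen}: a sequent provable in the pure
classical (resp.\ intuitionistic) sequent calculus has a cut free proof in the
same calculus.
\item {\em Prawitz's theorem} \cite{Prawitz}: no pure proof-term has an
infinite reduction sequence for the five rules above.
\end{itemize}

\begin{proposition}
\label{order}
Let $\R$ be disjoint.
\begin{enumerate}
\item The relations $\lra_-$ and $\lra_+$ commute, and $\leq$ is reflexive and
transitive.
\item $(A \imp B) \leq (A' \imp B')$ if and only if $A' \leq A$ and
$B \leq B'$. The same holds for $\wedge$ and $\vee$, with $A \leq A'$ in place
of $A' \leq A$.
\item If $A \leq B \leq C$ and neither $A$ nor $C$ is an atom, then $A$, $B$
and $C$ have the same head symbol.
\end{enumerate}
\end{proposition}

\begin{proof}
Rewriting a non atomic proposition keeps its head symbol and acts on its
components independently, the sign being reversed on the left of $\imp$. This
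gives (2). It also reduces commutation, by induction, to the case of two
rewriting sequences issued from an atom. One of them is then empty, and the
end of the other is the required proposition.

Reflexivity is clear. Assume $A \leq B \leq C$, that is,
$A \lra_- D \lla_+ B \lra_- E \lla_+ C$. Commutation gives
$D \lra_- F \lla_+ E$, hence $A \leq C$. If $A$ and $C$ are not atoms, then
$D$ has the head symbol of $A$ and $E$ that of $C$. So $B$ is not an atom, as
it would have rules of both signs, and it shares its head symbol with $D$ and
$E$. \qed
\end{proof}

In Sections \ref{reduction} and \ref{sequents}, $\R$ is an arbitrary disjoint
system.

\section{Reducing proofs}
\label{reduction}

\subsection{Casts}

We first move all the rewriting into one separate deduction rule.

\begin{definition}[Proof with casts]
A {\em proof with casts} is built with the rules of pure natural deduction and
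the rule
$$\ir{\Gamma \vdash t : A}{\Gamma \vdash c_{A,B}(t) : B}{A \leq B}$$
Its {\em erasure} $|t|$ is obtained by deleting the symbols $c_{A,B}$.
\end{definition}

\begin{proposition}
\label{erasure}
The proof-terms of $\Gamma \vde A$ are exactly the erasures of the proofs with
casts of $\Gamma \vdash A$.
\end{proposition}

\begin{proof}
Each rule of Figure \ref{nd} is a pure rule with a cast on its conclusion
(axiom and introductions) or on its major premise (eliminations). For the
converse, it is enough to show that $\Gamma \vde \pi : A$ and $A \leq A'$
imply $\Gamma \vde \pi : A'$. We show, by induction on $\pi$, that they imply
$\Gamma' \vde \pi : A'$ whenever $\Gamma' \leq \Gamma$, hypothesis by
hypothesis.
\begin{itemize}
\item (axiom) Use the transitivity of $\leq$.
\item (introduction) We have $A \lra_+ B \circ C$, where $\circ$ is the
connective introduced. Then $B \circ C \leq A \leq A'$, so
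$B \circ C \lra_- B' \circ C' \lla_+ A'$ for some $B'$ and $C'$. By
Proposition \ref{order}(2) and the induction hypothesis, the premises hold
with $\Gamma', B', C'$ in place of $\Gamma, B, C$. Apply the same rule.
\item (elimination) The major premise proves some $D \lra_- E$, where $E$ is
$B \imp A$, $A \wedge B$, $B \wedge A$, $B \vee C$ or $\bot$. Let $E'$ be,
respectively, $B \imp A'$, $A' \wedge B$, $B \wedge A'$, $B \vee C$ or $\bot$.
Then $D \leq E \leq E'$. By the induction hypothesis, the premises hold with
$\Gamma'$ in place of $\Gamma$, with $E'$ in place of $D$ and, in the two
branches of a $\vee$-elimination, with the conclusion $A'$ in place of $A$.
Apply the same rule. \qed
\end{itemize}
\end{proof}

We reduce proofs with casts by the five usual rules and by four {\em cast
rules}, which push a cast through an introduction:
$$\begin{array}{rcl}
c_{A \imp B,\,A' \imp B'}(\lambda\alpha\,t) & ~\red~ &
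  \lambda\alpha\;c_{B,B'}([c_{A',A}(\alpha)/\alpha]t)\\
c_{A \wedge B,\,A' \wedge B'}(\langle t,u \rangle) & \red &
  \langle c_{A,A'}(t), c_{B,B'}(u) \rangle\\
c_{A \vee B,\,A' \vee B'}(i(t)) & \red & i(c_{A,A'}(t))\\
c_{A \vee B,\,A' \vee B'}(j(t)) & \red & j(c_{B,B'}(t))
\end{array}$$
The casts on the right are allowed by Proposition \ref{order}(2), and cast
rules do not change the erasure. All nine rules preserve the sequent proved.
Indeed, introductions and eliminations are now the pure ones, so this only
requires the usual fact that a proof of $B$ can be substituted for a
hypothesis $B$.

\subsection{Subject reduction and termination}

\begin{proposition}
\label{casts}
Proofs with casts are strongly normalizable.
\end{proposition}

\begin{proof}
For $A \leq B$, we define a pure proof $k_{A,B}$ of $A \imp B$, by induction
on the sum of the sizes of $A$ and $B$:
$$\begin{array}{rcl}
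k_{A \imp B,\,A' \imp B'} & = &
  \lambda\gamma\,\lambda\alpha\,(k_{B,B'}\,(\gamma\,(k_{A',A}\,\alpha)))\\
k_{A \wedge B,\,A' \wedge B'} & = &
  \lambda\gamma\,\langle (k_{A,A'}\,\fst(\gamma)),
                         (k_{B,B'}\,\snd(\gamma)) \rangle\\
k_{A \vee B,\,A' \vee B'} & = &
  \lambda\gamma\,\delta(\gamma, \alpha\;i(k_{A,A'}\,\alpha),
                                \beta\;j(k_{B,B'}\,\beta))
\end{array}$$
In all other cases, $k_{A,B}$ is a new variable, standing for a hypothesis
$A \imp B$. Replacing each $c_{A,B}(u)$ by $(k_{A,B}\,u)$ turns a proof with
casts into a pure proof, with finitely many additional hypotheses. This
translation commutes with substitution. It maps a usual reduction step to one
step, and a cast step to two steps (for $\imp$ and $\vee$) or three (for
$\wedge$). We conclude with Prawitz's theorem. \qed
\end{proof}

\begin{proposition}
\label{normalization}
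If $\Gamma \vde \pi : A$, then $\pi$ is strongly normalizable, its reducts are
proofs of $\Gamma \vde A$, and its normal forms are cut free.
\end{proposition}

\begin{proof}
Let $t$ be any proof with casts of $\Gamma \vdash A$ such that $|t| = \pi$.
Apply cast rules as long as possible. By Proposition \ref{casts}, we reach a
proof $t_0$ to which none applies, and $|t_0| = \pi$.

A cut of $\pi$ comes from an elimination of $t_0$ whose major premise is
$$c_{C_{n-1},C_n}(\cdots c_{C_0,C_1}(u) \cdots)$$
where $u$ is an introduction and $n \geq 0$. Neither $C_0$ nor $C_n$ is an
atom, since the introduction and the elimination are pure. If $n \geq 1$, then
$C_0 \leq C_1 \leq C_n$, so $C_1$ has the head symbol of $C_0$ by Proposition
\ref{order}(3), and a cast rule applies to $c_{C_0,C_1}(u)$. Hence $n = 0$,
and this elimination is a usual redex of $t_0$.

Thus every cut of $\pi$ is a redex. Moreover, as erasure commutes with
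substitution, if $\pi \red \pi'$ then $t$ reduces in at least one step to some
$t'$ with $|t'| = \pi'$. By Proposition \ref{erasure}, $\pi'$ proves
$\Gamma \vde A$. Repeating the argument, an infinite reduction sequence from
$\pi$ would give one from $t$, against Proposition \ref{casts}. \qed
\end{proof}

\section{Equivalence and the sequent calculi}
\label{sequents}

In sequent calculus, cut elimination and the equivalence between rules and
axioms can be proved together. The whole section applies both to the classical
and to the intuitionistic calculus.

\begin{proposition}[Folding]
\label{folding}
Cut free provability is preserved when a proposition $B$ of a sequent is
replaced by $A$, provided that $A \lra_- B$ if $B$ is on the left, and
$A \lra_+ B$ if $B$ is on the right.
\end{proposition}

\begin{proof}
By induction on the proof. If the last rule acts on $B$, it requires at most
that $B$ have certain reducts, and these are also reducts of $A$. Otherwise,
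apply the induction hypothesis to the premises that inherit $B$. \qed
\end{proof}

\begin{proposition}[Atomic cuts]
\label{atomic}
Let $P$ be an atom. If $\Gamma_1 \vde P, \Delta_1$ and
$\Gamma_2, P \vde \Delta_2$ have cut free proofs, then so has
$\Gamma_1, \Gamma_2 \vde \Delta_1, \Delta_2$.
\end{proposition}

\begin{proof}
Suppose that $P$ has no positive rule, so that its only positive reduct is
itself. Trace the displayed occurrence of $P$ upwards in the first proof. The
only rules that can act on a traced occurrence are weakenings, contractions of
two copies of $P$, both of which we trace, and axioms $A \vde P$, where
$A \lra_- P$. Delete each traced occurrence, and add to its sequent a copy of
$\Gamma_2$ on the left and of $\Delta_2$ on the right. These axioms become
sequents $\Gamma_2, A \vde \Delta_2$, which have cut free proofs by folding.
These weakenings and contractions become sequences of weakenings and
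contractions. All other inferences remain correct. In the intuitionistic case,
$\Delta_2$ takes the place of $P$, so there is still at most one proposition
on the right, and the first premise of a $\imp$-left, which does not inherit
$P$, has to be weakened by $\Gamma_2$.

Otherwise $P$ has no negative rule, and we treat the second proof in the same
way, adding $\Gamma_1$ and $\Delta_1$ (the latter is empty in the
intuitionistic case). The axioms concerned are $P \vde B$, where $B \lra_+ P$.
They become $\Gamma_1 \vde B, \Delta_1$, and folding applies again. \qed
\end{proof}

Let $\T_\R$ consist of the axiom $P \imp B$ for each negative rule $P \lra B$,
and the axiom $A \imp P$ for each positive rule $P \lra A$. In both cases the
axiom has the form $A \imp B$, with $A \lla_+ P \lra_- B$ for an atom $P$.

\begin{proposition}[Equivalence]
\label{equivalence}
The following are equivalent.
\begin{enumerate}
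\item $\Gamma \vde \Delta$ has a proof.
\item $\Theta, \Gamma \vdash \Delta$ has a pure proof, for some finite
multiset $\Theta$ of axioms of $\T_\R$.
\item $\Gamma \vde \Delta$ has a cut free proof.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (3) implies (1). The connectives are monotone, except for $\imp$,
which is antitone on the left. So, when $A \leq B$, the implication $A \imp B$
follows intuitionistically from $\T_\R$. Each rule modulo $\R$ is derived from
the pure rule by cuts with such implications. Hence (1) implies (2).

Assume (2). By Gentzen's theorem, the pure proof can be taken cut free. We
prove (3) by induction on this proof, for all $\Theta$, $\Gamma$ and $\Delta$.
If the last rule acts on no member of $\Theta$, apply the induction hypothesis
to its premises, and then the same rule. Otherwise it acts on a member
$A \imp B$ of $\Theta$, with $A \lla_+ P \lra_- B$.
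\begin{itemize}
\item (weakening, contraction) The induction hypothesis gives the result.
\item (axiom) We must prove $\vde A \imp B$. As $A \leq P \leq B$, the axiom
rule followed by $\imp$-right does so.
\item ($\imp$-left) The induction hypothesis gives cut free proofs of
$\Gamma \vde A, \Delta$ (without $\Delta$ in the intuitionistic case) and
$\Gamma, B \vde \Delta$. Fold both $A$ and $B$ to $P$, apply Proposition
\ref{atomic}, and contract. \qed
\end{itemize}
\end{proof}

Statements (1) and (2) are also equivalent in natural deduction, with or
without the excluded middle. One direction is proved as above. The other holds
because $\lambda\alpha\,\alpha$ proves each axiom of $\T_\R$ modulo $\R$.

\section{From axioms to rules}

It remains to find a disjoint system for each consistent theory.

\begin{theorem}[Dowek]
Let $\T$ be a consistent quantifier free theory. There is a polarized rewrite
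system $\R$, in the same language, with the following properties.
\begin{enumerate}
\item It presents $\T$: in classical logic, a sequent is provable modulo $\R$
if and only if it is provable from the axioms of $\T$.
\item The relations $\lra_-$ and $\lra_+$ commute.
\item In the classical and in the intuitionistic sequent calculus modulo $\R$,
every provable sequent has a cut free proof.
\item In natural deduction modulo $\R$, every proof is strongly normalizable,
and reduces to a cut free proof of the same sequent.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a valuation $\nu$ that satisfies $\T$. For each axiom $A$ of $\T$ and each
atom $P$ occurring in $A$, take the negative rule $P \lra A$ if $\nu(P) = 0$,
and the positive rule $P \lra \neg A$ if $\nu(P) = 1$. This system is
disjoint, so Propositions \ref{order}, \ref{equivalence} and
\ref{normalization} give (2), (3) and (4).

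For (1), by Proposition \ref{equivalence} and completeness, it is enough to
check that $\T$ and $\T_\R$ have the same models. A model of $\T$ satisfies
$\T_\R$, since $P \imp A$ and $\neg A \imp P$ follow from $A$. Conversely,
suppose that a model $\mu$ of $\T_\R$ falsifies an axiom $A$ of $\T$, and let
$P$ be an atom of $A$. If $\nu(P) = 0$, the axiom $P \imp A$ forces
$\mu(P) = 0$. If $\nu(P) = 1$, the axiom $\neg A \imp P$ forces $\mu(P) = 1$.
So $\mu$ and $\nu$ agree on the atoms of $A$, and $\mu(A) = \nu(A) = 1$, a
contradiction. \qed
\end{proof}

The equivalence in (1) is classical, as it is in the original theorem (see
\cite[Section 2.2]{Survey}). It cannot be made intuitionistic: a cut free
intuitionistic proof of $\vde P \vee Q$ yields a proof of $\vde P$ or of
$\vde Q$, and neither follows from the axiom $P \vee Q$.

\begin{example}
Let $A$ be the axiom $P \Leftrightarrow (Q \wedge \neg P)$ that underlies
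Crabb\'e's rule. It is satisfied when both atoms are false, so the rules are
$$P \lra_- A \qquad\qquad Q \lra_- A$$
To prove $Q \vde \bot$ without cut, use a contraction whose premise is
$Q, A \vde \bot$. This premise has a pure cut free proof.
\end{example}

Notice that the rewriting of propositions does not terminate in this example.
The theorem does not ask for this, and the construction of \cite{Dowek} does
not ensure it either: from $P \Leftrightarrow Q$, with both atoms true, it
produces $P \lra_+ \neg\neg Q$ and $Q \lra_+ \neg\neg P$.

\section*{Conclusion}

The theorems of Gentzen and Prawitz say nothing about rewriting, and
Crabb\'e's rule shows that they do not carry over to consistent systems in
general. They carry over to disjoint systems because no atom can be unfolded
both as a goal and as a hypothesis. This fact is used in Propositions
\ref{order} and \ref{atomic}, and nowhere else. The argument therefore applies
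also to the systems built in \cite{Dowek}. Pre-models remain useful for
systems that are not disjoint, but the theorem does not require them.

Avoiding clausal forms has a further benefit. Once a model is known, a finite
theory of size $n$ yields a system of size $O(n^2)$, whereas its clausal form
may be exponentially larger. Also, each axiom is translated independently of
the others, so infinite theories need no special treatment.

\end{document}
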